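\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\NN{\mathbf N}
\def\CC{\mathbf C}
\def\eps{\varepsilon}
\def\pt{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Approximate units in uniform and sequence algebras]{Approximate units in uniform algebras and Banach sequence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed subalgebra of $C_0(\Omega)$ which has approximate units has an approximate identity bounded by one. Hence every Ditkin uniform algebra is a strong Ditkin algebra, and a strongly regular uniform algebra need not be a Ditkin algebra. This settles two questions recorded by Feinstein and Heath and by Izzo. We also describe the essential projective ideals of an arbitrary uniform algebra. In contrast, for each $n$ we construct a commutative semisimple Banach algebra in which any $n$ elements have common approximate units but some $n+1$ elements do not. Thus a Banach algebra with approximate units need not have an approximate identity.
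\end{abstract}

\maketitle

\section{Introduction}

Approximate identities are a basic tool in the study of factorization, spectral synthesis and homology of Banach algebras; see \cite{Da,DW,He2}. One of the weakest conditions of this kind on a commutative Banach algebra $\A$ is that $a\in\overline{a\A}$ for every $a\in\A$, and then $\A$ is said to have {\it approximate units}. Bounded approximate units always yield a bounded approximate identity \cite{Wi}. Whether approximate units yield an approximate identity when no bound is imposed is an old question which, as far as we know, has remained open; for the background see \cite{DW} and \cite[Section 2.9]{Da}.

For uniform algebras, approximate units arise through Ditkin's condition. There are implications
\[
\text{strong Ditkin}\ \Longrightarrow\ \text{Ditkin}\ \Longrightarrow\ \text{strongly regular},
\]
and Feinstein \cite{Fe} constructed a strongly regular uniform algebra which is not a strong Ditkin algebra. For each of the two implications, the question whether it can be reversed for uniform algebras is listed as open by Feinstein and Heath \cite{FH}, and again by Izzo \cite{Iz}. It is classical that a maximal ideal of a uniform algebra has a bounded approximate identity exactly when it corresponds to a generalized peak point. Much less was known in the unbounded case. Dales and \"Ulger \cite{DU} give examples of maximal ideals with no approximate identity. Schulz, Brits and Hasse \cite{SBH} show that a non-unital Banach algebra with approximate units consists of topological divisors of zero.

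In this paper we prove that every closed subalgebra of $C_0(\Omega)$ with approximate units has an approximate identity bounded by one (Theorem \ref{main}). It follows that the first implication above can be reversed and the second cannot (Corollary \ref{ditkin}). For general commutative Banach algebras we show that approximate units do not even yield an unbounded approximate identity (Theorem \ref{counter}).

Section \ref{defs} fixes the terminology. In Section \ref{measures} we prove Theorem \ref{main} by modifying an annihilating measure until it can be divided by a single element of the algebra. Section \ref{applications} treats Ditkin's condition and the factorization of null sequences. In Section \ref{projective} the same measures are used to show that a closed ideal of a uniform algebra is essential and projective if and only if it has a bounded approximate identity and the complement of its hull is paracompact (Theorem \ref{proj}). Section \ref{sequence} contains the counterexamples and is independent of Sections \ref{measures}--\ref{projective}.

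\section{Definitions and notation}\label{defs}

All algebras are complex and commutative. A Banach algebra $\A$ has {\it approximate units for $n$-tuples} if, for all $a_1,\dots,a_n\in\A$ and $\eps>0$, there is $u\in\A$ with $\|a_j-ua_j\|<\eps$ for $j=1,\dots,n$. The case $n=1$ is that of approximate units. The algebra has an approximate identity if and only if it has approximate units for $n$-tuples for every $n$. We write $\A^2$ for the linear span of the products of two elements, and call $\A$ {\it essential} if $\overline{\A^2}=\A$.

Let $\Omega$ be a locally compact Hausdorff space. We identify $C_0(\Omega)^*$ with the space $M(\Omega)$ of regular complex Borel measures. For a Borel set $E$, its characteristic function is $\chi_E$, and $\nu|_E=\chi_E\nu$. The measure $\nu$ is {\it concentrated on} $E$ if $\nu=\nu|_E$. The annihilator in $M(\Omega)$ of a subspace $\A$ of $C_0(\Omega)$ is $\A^\perp$.

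\begin{definition}
A {\it uniformly closed function algebra on $\Omega$} is a closed subalgebra $\A$ of $C_0(\Omega)$ whose elements have no common zero. It need not separate points.
\end{definition}

Every closed subalgebra of $C_0(\Omega)$ is of this form after its common zeros are removed from $\Omega$. If $\A$ is such an algebra and $K\subseteq\Omega$ is compact, there are $h_1,\dots,h_N\in\A$ with
\begin{equation}\label{cover}
K\subseteq\bigcup_{j=1}^N\{|h_j|\ge1\}.
\end{equation}
In particular, any approximate identity of $\A$ converges to $1$ uniformly on compact subsets of $\Omega$.

\subsection{Uniform algebras}
A {\it uniform algebra} on a compact Hausdorff space $X$ is a closed subalgebra $\B$ of $C(X)$ which contains the constants and separates points. The {\it hull} of a closed ideal $I$ is its set $Z$ of common zeros in $X$. We regard $I$ as a uniformly closed function algebra on $X\setminus Z$. The ideal of all functions in $\B$ which vanish on $Z$ is $I(Z)$, and $M_x=I(\{x\})$. The ideal of functions which vanish on a neighbourhood of $x$ is $J_x$.

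\begin{definition}[see \cite{FH}]
The algebra $\B$ is {\it strongly regular at} $x$ if $\overline{J_x}=M_x$. It satisfies {\it Ditkin's condition at} $x$ if $f\in\overline{fJ_x}$ for all $f\in M_x$. It is {\it strongly regular}, respectively a {\it Ditkin algebra}, if the condition holds at every $x\in X$. It is a {\it strong Ditkin algebra} if it is strongly regular and every $M_x$ has a bounded approximate identity.
\end{definition}

A strongly regular uniform algebra is normal, and its only maximal ideals are the $M_x$ \cite{Wil}.

A set $P\subseteq X$, possibly empty, is a {\it peak set} if some $g\in\B$ satisfies $g=1$ on $P$ and $|g|<1$ off $P$. Finite intersections of peak sets are peak sets. Arbitrary intersections are called {\it generalized peak sets}, and singletons of these two kinds give the {\it peak points} and {\it generalized peak points}. We use the following facts from \cite[Chapter II, Sections 11 and 12]{Ga}.
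\begin{itemize}
\item A closed set $Z$ is a generalized peak set if and only if $\mu|_Z\in\B^\perp$ for all $\mu\in\B^\perp$ (Glicksberg's theorem).
\item The closure of the set of generalized peak points is the Shilov boundary.
\item If $X$ is metrizable, generalized peak points are peak points.
\end{itemize}

We denote the projective tensor product by $\pt$. A closed ideal $I$ of $\B$ is {\it projective} if it is a projective Banach $\B$-module. Equivalently, the product map $\pi:\B\pt I\to I$ has a bounded linear right inverse $\rho$ such that $\rho(bf)=b\cdot\rho(f)$ for $b\in\B$ and $f\in I$, where $\B$ acts on the first factor \cite[Chapter IV]{He2}.

\section{Annihilating measures and approximate units}\label{measures}

Throughout this section $\A$ is a uniformly closed function algebra on $\Omega$. We begin with a standard consequence of duality.

\begin{lemma}\label{goldstine}
If $\mu(\Omega)=0$ for every $\mu\in\A^\perp$, then $\A$ has an approximate identity bounded by one.
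\end{lemma}

\begin{proof}
Since $\A^*=M(\Omega)/\A^\perp$, the functional $\nu\mapsto\nu(\Omega)$ defines an element of the unit ball of $\A^{**}$. By Goldstine's theorem there is a net $(v_\alpha)$ in the unit ball of $\A$ such that $\int v_\alpha\,d\nu\to\nu(\Omega)$ for all $\nu\in M(\Omega)$. Replacing $\nu$ by $f\nu$, we see that $v_\alpha f\to f$ weakly for every $f\in\A$. Hence, for $f_1,\dots,f_n\in\A$, the tuple $(f_1,\dots,f_n)$ is in the weak closure of the convex set
\[
\{(uf_1,\dots,uf_n):u\in\A,\ \|u\|\le1\},
\]
and therefore in its norm closure.
\end{proof}

The next lemma lets us reduce the norm of any measure by a fixed factor. We do so either by changing the measure modulo $\A^\perp$, or by removing a part on which some element of the unit ball of $\A$ is large.

\begin{lemma}\label{step}
For every $\nu\in M(\Omega)$ there are $g\in\A$ with $\|g\|\le1$ and $\sigma,\nu'\in M(\Omega)$ such that $\sigma$ is concentrated on $\{|g|\ge\frac13\}$ and
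\[
\nu-\sigma-\nu'\in\A^\perp,\qquad \|\sigma\|\le\|\nu\|,\qquad \|\nu'\|\le\tfrac34\|\nu\|.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\nu\|=1$. If the functional defined by $\nu$ on $\A$ has norm at most $\frac12$, let $\nu'$ be a norm-preserving extension of it to $C_0(\Omega)$, and take $g=0$ and $\sigma=0$.

Otherwise there is $g\in\A$ with $\|g\|\le1$ and $|\int g\,d\nu|>\frac12$. Put $E=\{|g|\ge\frac13\}$. Then
\[
\tfrac12<|\nu|(E)+\tfrac13\bigl(1-|\nu|(E)\bigr),
\]
so $|\nu|(E)>\frac14$. Take $\sigma=\nu|_E$ and $\nu'=\nu-\sigma$.
\end{proof}

\begin{proposition}\label{decomp}
Suppose that some measure in $\A^\perp$ has non-zero total mass. Then there are $\mu\in\A^\perp$ with $\mu(\Omega)=1$, a bounded sequence $(h_j)_{j\ge1}$ in $\A$, pairwise disjoint Borel sets $E_j\subseteq\Omega$ and a constant $C$ such that
\begin{enumerate}
\item[{\rm (i)}] $\mu$ is concentrated on $\bigcup_jE_j$;
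\item[{\rm (ii)}] $|h_j|\ge1$ on $E_j$ for every $j$;
\item[{\rm (iii)}] $|\mu|(E_j)\le C(3/4)^j$ for every $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\lambda\in\A^\perp$ with $\lambda(\Omega)=1$, and a compact set $K$ with $|\lambda|(\Omega\setminus K)\le\frac1{10}$. Put $\nu_0=\lambda|_{\Omega\setminus K}$. Repeated use of Lemma \ref{step} gives, for $k\ge0$, functions $g_k$ in the unit ball of $\A$ and measures $\sigma_k,\nu_{k+1}$ such that $\sigma_k$ is concentrated on $\{|g_k|\ge\frac13\}$ and
\[
\nu_k-\sigma_k-\nu_{k+1}\in\A^\perp,\qquad
\|\sigma_k\|\le\|\nu_k\|\le\tfrac1{10}(3/4)^k.
\]
Define
\[
\mu=\lambda|_K+\sum_{k=0}^\infty\sigma_k .
\]
Since $\nu_k\to0$ and $\A^\perp$ is closed, $\lambda-\mu=\nu_0-\sum_k\sigma_k$ belongs to $\A^\perp$. Its norm is at most $\frac1{10}+\frac4{10}$. Thus $\mu\in\A^\perp$ and $|\mu(\Omega)|\ge\frac12$.

Choose $h_1,\dots,h_N$ as in \eqref{cover}, and put $h_{N+1+k}=3g_k$ for $k\ge0$. This sequence is bounded. The sets
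\[
E_j=\{|h_j|\ge1\}\setminus\bigcup_{i<j}\{|h_i|\ge1\}
\]
are disjoint and satisfy (i) and (ii). The set $E_{N+1+k}$ misses $K$ and is null for $|\sigma_0|,\dots,|\sigma_{k-1}|$. Hence
\[
|\mu|(E_{N+1+k})\le\sum_{i\ge k}\|\sigma_i\|\le(3/4)^k,
\]
which gives (iii). Finally, divide $\mu$ by $\mu(\Omega)$.
\end{proof}

We now replace the sequence $(h_j)$ by one function. For this we combine Fubini's theorem with the local integrability of $1/|z|$ in the plane, a device familiar from Bishop's work on rational approximation; see \cite[Chapter II]{Ga}.

\begin{lemma}\label{divide}
For $\mu$ as in Proposition {\rm\ref{decomp}}, there is $f\in\A$ such that
\[
\int_\Omega\frac{d|\mu|}{|f|}<\infty .
\]
\end{lemma}

\begin{proof}
Let $m$ be area measure on the closed unit disc $D$, normalized to have mass one. For $w\in\CC$, the integral of $|z-w|^{-1}$ with respect to $m$ is at most $2$ over the set $|z-w|<1$, and at most $1$ over the rest of $D$. Hence
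\begin{equation}\label{area}
\int_D\frac{dm(z)}{|az+b|}\le\frac3{|a|}\qquad(a,b\in\CC,\ a\ne0).
\end{equation}
Let $P$ be the product of copies of $m$ on $D^{\NN}$. For $z=(z_j)\in D^{\NN}$ put
\[
f_z=\sum_{j=1}^\infty j^{-2}z_jh_j\in\A .
\]
The function $(z,t)\mapsto f_z(t)$ is measurable for the product $\sigma$-algebra, because each term of the series is. If $t\in E_j$, we integrate first in $z_j$ and use \eqref{area} to get $\int|f_z(t)|^{-1}dP(z)\le3j^2$. By Tonelli's theorem,
\[
\int_{D^{\NN}}\int_\Omega\frac{d|\mu|(t)}{|f_z(t)|}\,dP(z)\le\sum_{j=1}^\infty3j^2|\mu|(E_j)<\infty .
\]
So $f=f_z$ has the required property for almost every $z$.
\end{proof}

\begin{theorem}\label{main}
Let $\A$ be a uniformly closed function algebra on a locally compact Hausdorff space $\Omega$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\A$ has approximate units;
\item[{\rm (ii)}] $\A$ has an approximate identity;
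\item[{\rm (iii)}] $\A$ has a bounded approximate identity;
\item[{\rm (iv)}] $\A$ has an approximate identity bounded by one;
\item[{\rm (v)}] $\mu(\Omega)=0$ for every $\mu\in\A^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{goldstine} gives (v) $\Rightarrow$ (iv), and (iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear. Suppose that (v) fails, and take $\mu$ and $f$ from Proposition \ref{decomp} and Lemma \ref{divide}. Then $f\ne0$ almost everywhere with respect to $|\mu|$, and for every $u\in\A$,
\[
1=\left|\int_\Omega(1-u)\,d\mu\right|\le\|f-uf\|\int_\Omega\frac{d|\mu|}{|f|}.
\]
Thus $f\notin\overline{f\A}$, and (i) fails.
\end{proof}

\begin{example}
The theorem does not extend to commutative algebras of $2\times2$ matrix functions. The algebra $\A=\{f\in C^1[0,1]:f(0)=f'(0)=0\}$ is isomorphic to a closed subalgebra of $C([0,1],M_2(\CC))$ by means of $f\mapsto\left(\begin{smallmatrix}f&f'\\0&f\end{smallmatrix}\right)$. If $u$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$, the functions $u(nt)$ form an approximate identity. There is no bounded one, since $|v(t)|\le t\|v'\|_\infty$ for all $v\in\A$.
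\end{example}

\section{Ditkin's condition and factorization in uniform algebras}\label{applications}

In the next statement the equivalence of (ii) and (iii) is classical. We include its short proof.

\begin{theorem}\label{ideals}
Let $\B$ be a uniform algebra on $X$, and let $I$ be a closed ideal with hull $Z$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $I$ has approximate units;
\item[{\rm (ii)}] $I$ has a bounded approximate identity;
\item[{\rm (iii)}] $Z$ is a generalized peak set and $I=I(Z)$.
\end{enumerate}
In particular, $M_x$ has approximate units if and only if $x$ is a generalized peak point.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i) $\Rightarrow$ (ii).

Let $(u_\alpha)$ be a bounded approximate identity of $I$. It vanishes on $Z$ and tends to $1$ uniformly on compact subsets of $X\setminus Z$. If $\mu\in M(X)$ annihilates $I$, then
\[
\int_{X\setminus Z}g\,d\mu=\lim_\alpha\int_Xgu_\alpha\,d\mu=0\qquad(g\in\B).
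\]
Taking $g\in I(Z)$, we obtain $I=I(Z)$ by the Hahn--Banach theorem. Taking $\mu\in\B^\perp$, we obtain $\mu|_Z\in\B^\perp$. Glicksberg's theorem now gives (iii).

Assume (iii), and let $f\in I$ and $\eps>0$. By compactness, some peak set $P\supseteq Z$ misses $\{|f|\ge\eps\}$. If $g$ peaks on $P$, then $1-g^n\in I$, and $\|fg^n\|\le\eps$ for large $n$. This proves (i).
\end{proof}

\begin{theorem}\label{local}
Let $\B$ be a uniform algebra on $X$, and let $x\in X$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $\B$ satisfies Ditkin's condition at $x$;
\item[{\rm (ii)}] $\B$ is strongly regular at $x$, and $x$ is a generalized peak point;
\item[{\rm (iii)}] $M_x$ has a bounded approximate identity contained in $J_x$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $f\in M_x$ we have $fJ_x\subseteq J_x\cap fM_x$. So (i) implies that $J_x$ is dense in $M_x$ and that $M_x$ has approximate units, and (ii) follows from Theorem \ref{ideals}. If (ii) holds, then $M_x$ has a bounded approximate identity, and approximating its members by elements of $J_x$ gives (iii). Clearly (iii) implies (i).
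\end{proof}

\begin{corollary}\label{ditkin}
Every Ditkin uniform algebra is a strong Ditkin algebra. There are strongly regular uniform algebras which are not Ditkin algebras.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{local}. For the second, take Feinstein's strongly regular uniform algebra which is not a strong Ditkin algebra \cite[Theorem 5.1]{Fe}.
\end{proof}

\begin{example}
For a compact set $K\subseteq\CC$, let $R(K)$ be the closure in $C(K)$ of the rational functions with poles off $K$. By Bishop's theorem \cite[Chapter II, Section 11]{Ga}, $R(K)=C(K)$ if every point of $K$ is a peak point. Thus {\it $R(K)$ is a Ditkin algebra only if $R(K)=C(K)$}.

Izzo \cite{Iz} constructed $K$ such that $R(K)$ is strongly regular and $R(K)\ne C(K)$. This algebra is therefore not a Ditkin algebra. It also shows that approximate units for a dense set of elements are not enough in Theorem \ref{main}. Indeed, let $x$ be a point which is not a peak point. Normality gives $J_x^2=J_x$, and both $J_x$ and $(z-x)R(K)$ are dense in $M_x$. Hence $(z-x)J_x$ is dense in $M_x$, and so $f\in\overline{fJ_x}$ for every $f$ in the dense ideal $(z-x)R(K)$ of $M_x$.
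\end{example}

One says that {\it null sequences factor} in a Banach algebra $\A$ if, for each null sequence $(f_n)$ in $\A$, there are $a\in\A$ and a null sequence $(g_n)$ in $\A$ with $f_n=ag_n$ for all $n$. By Cohen's theorem this holds whenever $\A$ has a bounded approximate identity \cite[Section 2.9]{Da}. Dales, Feinstein and Pham \cite{DFP} show that the converse fails for maximal ideals of uniform algebras. There is no separable example of this kind.

\begin{corollary}\label{factor}
Null sequences factor in a separable uniformly closed function algebra $\A$ if and only if $\A$ has a bounded approximate identity. In particular, they factor in the ideal $M_x$ of a separable uniform algebra if and only if $x$ is a peak point.
\end{corollary}

\begin{proof}
Suppose that null sequences factor, and let $f\in\A$. Choose a null sequence $(f_n)$ with dense linear span and $f_1=f$, and write $f_n=ag_n$. Then $a\A$ is dense, so $a\in\overline{a\A}$. Multiplying by $g_1$ gives $f\in\overline{f\A}$. Now apply Theorems \ref{main} and \ref{ideals}.
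\end{proof}

\section{Projectivity of closed ideals of uniform algebras}\label{projective}

By a theorem of Helemskii \cite{He1}, the projective closed ideals of $C(X)$ are those whose hull has paracompact complement. Pugach \cite{Pu} characterized projectivity of ideals with a Schauder basis by means of special approximate identities and, for uniform algebras, by means of peak sets. We extend Helemskii's theorem to the essential ideals of any uniform algebra, with no hypothesis on the underlying Banach space.

Two of our tools come from Helemskii's work \cite{He1,He2}: the kernel attached to a splitting morphism, and the estimate of tensor norms by averaging over roots of unity. The construction of a splitting by factorizing successive differences of an approximate identity is known for $C^*$-algebras, where one takes square roots; see Cushing and Lykova \cite[Section 6]{CL} and the references there. Here a polynomial identity replaces the square roots.

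In this section $\B$ is a uniform algebra on $X$, $I$ is a closed ideal with hull $Z$, and $\Omega=X\setminus Z$. For $s\in X$ define the contraction
\[
R_s:\B\pt I\to I,\qquad a\otimes b\mapsto a(s)b .
\]
For each $v\in\B\pt I$ the map $s\mapsto R_sv$ is norm continuous, as one sees by expanding $v$ in an absolutely convergent series of elementary tensors.

\begin{lemma}\label{kernel}
Let $I$ be projective, with splitting morphism $\rho$. There is a norm continuous map $s\mapsto k_s$ from $\Omega$ to $I$ such that
\begin{equation}\label{ker}
R_s\rho(g)=g(s)k_s,\qquad k_s(s)=1\qquad(g\in I,\ s\in\Omega).
\end{equation}
Moreover, $\Omega$ is paracompact.
\end{lemma}

\begin{proof}
For $f,g\in I$ we have $f\cdot\rho(g)=\rho(fg)=g\cdot\rho(f)$, and so $f(s)R_s\rho(g)=g(s)R_s\rho(f)$. Hence $k_s=R_s\rho(f)/f(s)$ is the same for all $f\in I$ with $f(s)\ne0$. It depends continuously on $s$ and satisfies the first equation in \eqref{ker}. The second follows from $\pi\rho(f)=f$.

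By Stone's theorem \cite[Theorem 5.1.3]{En}, the metric space $I$ has a locally finite open cover by sets of diameter at most $\frac12$. Their inverse images under $s\mapsto k_s$ form a locally finite open cover $\mathcal V$ of $\Omega$. If $s_0\in V\in\mathcal V$, then $|k_{s_0}(s)-1|\le\frac12$ for all $s\in V$. So $V$ lies in the compact subset $\{|k_{s_0}|\ge\frac12\}$ of $\Omega$. Given any open cover of $\Omega$, choose for each $V\in\mathcal V$ finitely many members which cover $\overline V$, and intersect them with $V$. The result is a locally finite open refinement.
\end{proof}

\begin{proposition}\label{necessary}
If $I$ is projective and essential, then $I$ has an approximate identity bounded by one.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{goldstine}, Proposition \ref{decomp} applies to $\A=I$; let $\mu$, $h_j$ and $E_j$ be as there. Let $H$ be the closure of the image of $I$ in $L^2(|\mu|)$. We shall construct a trace class operator on $H$ which has trace one and is zero.

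Since $(h_j)$ is bounded, we can write $\rho(h_j)=\sum_ia_{ji}\otimes b_{ji}$ with $a_{ji}\in\B$, $b_{ji}\in I$ and $\sum_i\|a_{ji}\|\|b_{ji}\|\le C'$ for all $j$. Let $\alpha_{ji}$ equal $a_{ji}/h_j$ on $E_j$ and $0$ elsewhere. Then
\begin{equation}\label{nuclear}
\sum_{j,i}\|\alpha_{ji}\|_{L^2(|\mu|)}\|b_{ji}\|\le C'\sum_j|\mu|(E_j)^{1/2}<\infty .
\end{equation}
By \eqref{ker}, $k_s=\sum_{j,i}\alpha_{ji}(s)b_{ji}$ for $s\in\bigcup_jE_j$. The estimate \eqref{nuclear} justifies the interchanges of sums and integrals below, and shows that
\[
Tg=\sum_{j,i}\left(\int\alpha_{ji}\,g\,d\mu\right)b_{ji}
\]
defines a trace class operator on $H$. Its trace is
\[
\tr T=\sum_{j,i}\int\alpha_{ji}b_{ji}\,d\mu=\int k_s(s)\,d\mu(s)=\mu(\Omega)=1 .
\]

Fix $t\in\Omega$, and let $S_t:I\to\B$ be $\rho$ followed by the map $a\otimes b\mapsto b(t)a$. This is a bounded morphism of $\B$-modules, so it maps $I^2$ into $I$. As $I$ is essential, $S_t(I)\subseteq I$. By \eqref{ker}, $(S_tg)(s)=g(s)k_s(t)$ for $s\in\Omega$. For $g\in I$ the series defining $Tg$ converges uniformly, and its value at $t$ is
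\[
\int g(s)k_s(t)\,d\mu(s)=\int S_tg\,d\mu=0,
\]
because $\mu\in I^\perp$. Thus $T$ vanishes on a dense subspace of $H$, which contradicts $\tr T=1$.
\end{proof}

For the converse we need two lemmas.

\begin{lemma}\label{pieces}
Suppose that $I$ has an approximate identity bounded by one and that $\Omega$ is paracompact. Then $\Omega$ has a partition into open $\sigma$-compact sets $W$ such that $\chi_WI\subseteq I$.
\end{lemma}

\begin{proof}
A paracompact locally compact space has a partition into open $\sigma$-compact sets \cite[Theorem 5.1.27]{En}. Fix such a partition of $\Omega$ and call its members pieces. A compact subset of $\Omega$ meets only finitely many pieces.

Let $\mathcal R$ be the family of those unions $W$ of pieces for which $\chi_WI\subseteq I$. It is closed under complements and finite intersections. If $W$ is the union of an upward directed family $(W_\beta)$ in $\mathcal R$ and $f\in I$, then $\chi_{W_\beta}f\to\chi_Wf$ uniformly, so $W\in\mathcal R$. Hence $\mathcal R$ is closed under arbitrary unions and intersections. Each point therefore lies in a smallest member of $\mathcal R$. As $\mathcal R$ is closed under complements, these smallest members partition $\Omega$. It remains to show that every piece $W_1$ lies in a member of $\mathcal R$ which is a countable union of pieces.

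Suppose that $W_n$ is a countable union of pieces. Using the approximate identity, choose a countable subset $S_n$ of the unit ball of $I$ such that, on each compact subset of $W_n$, the function $1$ is a uniform limit of members of $S_n$. Let $W_{n+1}\supseteq W_n$ be a countable union of pieces outside which all members of $S_n$ vanish. Put $W=\bigcup_nW_n$.

For $f\in I$ and $\eps>0$, the compact set $W\cap\{|f|\ge\eps\}$ lies in some $W_n$. Choose $u\in S_n$ with $|1-u|\le\eps$ on this set. Since $u$ vanishes off $W$, we have $\|uf-\chi_Wf\|\le\eps\max\{2,\|f\|\}$. Thus $W\in\mathcal R$.
\end{proof}

\begin{lemma}\label{partition}
Under the hypotheses of Lemma {\rm\ref{pieces}}, there are families $(a_\gamma)_{\gamma\in\Gamma}$ and $(b_\gamma)_{\gamma\in\Gamma}$ in $I$ such that, on $\Omega$,
\[
\sum_\gamma|a_\gamma|\le7,\qquad\sum_\gamma|b_\gamma|\le51,\qquad\sum_\gamma a_\gamma b_\gamma=1,
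\]
and the first series converges uniformly on compact subsets of $\Omega$.
\end{lemma}

\begin{proof}
It is enough to construct, for each set $W$ of the partition in Lemma \ref{pieces}, sequences in $I$ which vanish off $W$ and have these properties on $W$. Choose inductively compact sets $K_1\subseteq K_2\subseteq\cdots\subseteq W$, whose interiors cover $W$, and functions $u_k\in\chi_WI$ with $\|u_k\|\le1$, such that
\[
|1-u_k|\le2^{-k}\ \text{ on }K_k,\qquad |u_k|\le2^{-k}\ \text{ off }K_{k+1}.
\]
Put $u_0=0$, and let
\[
p(z)=3z^2-2z^3,\qquad q(z,w)=3(z+w)-2(z^2+zw+w^2).
\]
Then $p(z)-p(w)=(z-w)q(z,w)$ and $q(0,0)=q(1,1)=0$. On the closed unit bidisc $|q|\le12$, and both partial derivatives of $q$ have modulus at most $9$. For $k\ge1$ define
\[
a_k=u_k-u_{k-1},\qquad b_k=q(u_k,u_{k-1}).
\]
These functions lie in $\chi_WI$, and $\sum_{k\le N}a_kb_k=p(u_N)\to1$ on $W$.

Let $t\in W$, and let $l$ be least with $t\in K_l$. If $k\le l-2$, then $u_k(t)$ and $u_{k-1}(t)$ are within $2^{-k}$ and $2^{1-k}$, respectively, of $0$. If $k\ge l+1$, they are within the same distances of $1$. Hence
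\[
|a_k(t)|\le3\cdot2^{-k},\qquad|b_k(t)|\le27\cdot2^{-k}\qquad(k\ne l-1,\ l).
\]
For the remaining indices, $|a_k(t)|\le2$ and $|b_k(t)|\le12$. This gives the bounds $7$ and $51$, and also the uniform convergence of $\sum_k|a_k|$ on each $K_l$.
\end{proof}

\begin{theorem}\label{proj}
Let $\B$ be a uniform algebra on $X$, and let $I$ be a closed ideal with hull $Z$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $I$ is projective and essential;
\item[{\rm (ii)}] $I$ has a bounded approximate identity and $X\setminus Z$ is paracompact;
\item[{\rm (iii)}] $I=I(Z)$, $Z$ is a generalized peak set and $X\setminus Z$ is paracompact.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{ideals} gives (ii) $\Leftrightarrow$ (iii). Lemma \ref{kernel} and Proposition \ref{necessary} give (i) $\Rightarrow$ (ii).

Assume (ii). Then $I$ is essential, and by Theorem \ref{main} we may apply Lemma \ref{partition}. For $x_1,\dots,x_N,y_1,\dots,y_N\in I$ and $\zeta=e^{2\pi i/N}$,
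\[
\sum_{j=1}^Nx_j\otimes y_j=\frac1N\sum_{l=1}^N\Bigl(\sum_{j=1}^N\zeta^{lj}x_j\Bigr)\otimes\Bigl(\sum_{j=1}^N\zeta^{-lj}y_j\Bigr),
\]
and therefore
\begin{equation}\label{roots}
\Bigl\|\sum_jx_j\otimes y_j\Bigr\|\le\Bigl\|\sum_j|x_j|\Bigr\|_\infty\Bigl\|\sum_j|y_j|\Bigr\|_\infty .
\end{equation}
Let $f\in I$ and $\eps>0$. There is a finite set $F\subseteq\Gamma$ such that $\sum_{\gamma\notin F}|a_\gamma|\le\eps$ on $\{|f|\ge\eps\}$. Then $\sum_{\gamma\notin F}|fa_\gamma|\le\eps\max\{7,\|f\|\}$ on $X$. By \eqref{roots}, the unordered sum
\[
\rho(f)=\sum_{\gamma\in\Gamma}fa_\gamma\otimes b_\gamma
\]
converges in $\B\pt I$, and $\|\rho(f)\|\le7\cdot51\,\|f\|$. The map $\rho$ is a morphism of $\B$-modules, and $\pi\rho(f)=f$ because $\sum_\gamma a_\gamma b_\gamma=1$ on $\Omega$. This proves (i).
\end{proof}

\begin{corollary}\label{shilov}
Let $x$ belong to the Shilov boundary of a uniform algebra $\B$ on $X$. Then $M_x$ is projective if and only if $x$ is a generalized peak point and $X\setminus\{x\}$ is paracompact. For metrizable $X$, this holds if and only if $x$ is a peak point.
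\end{corollary}

\begin{proof}
By Theorem \ref{proj} and Lemma \ref{kernel}, we need only exclude the case in which $M_x$ is projective and $x$ is not a generalized peak point. In that case $x$ is the limit of a net of generalized peak points $s\ne x$. For each such $s$ there is $h\in\B$ with $h(s)=\|h\|=1$ and $|h(x)|\le\frac12$. The function $f=(h-h(x))/(1-h(x))$ lies in $M_x$, with $f(s)=1$ and $\|f\|\le3$. So $\|k_s\|\le3\|\rho\|$ by \eqref{ker}.

It follows that $R_x\rho(g)=\lim_sg(s)k_s=0$ for every $g\in M_x$. If $\rho(g)=\sum_ia_i\otimes b_i$, then
\[
g=\sum_i\bigl(a_i-a_i(x)\bigr)b_i\in\overline{M_x^2}.
\]
Thus $M_x$ is essential. By Theorem \ref{proj}, $x$ is a generalized peak point, a contradiction.
\end{proof}

\begin{example}
In the disc algebra, the ideal $M_0$ is isomorphic as a module to the whole algebra, and so is projective, although $0$ is not a peak point. Hence we cannot omit essentiality from Theorem \ref{proj}, or the restriction to the Shilov boundary from Corollary \ref{shilov}.
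\end{example}

\section{Banach sequence algebras with approximate units and no approximate identity}\label{sequence}

We construct a biorthogonal system in a Hilbert space, and then define a product for which the vectors of the system are multiples of idempotents. Larson and Wogen \cite{LW} found a system whose finite rank diagonal operators approximate the identity at each single vector, but not at all finite sets of vectors; see also \cite{AS,KLP,Py}. Their system could be used for the case $n=1$ below. In the tridiagonal and pentadiagonal systems analysed in \cite{KLP,Py}, approximation at all pairs already implies approximation at all finite sets. Our system is a block variant which stops at a prescribed $n$.

Fix $n\ge1$ and put $r=n+1$. If $v_1,\dots,v_r$ is the standard basis of $\CC^r$, the matrices $v_iv_j^{\mathsf T}$ and $(v_i+v_j)(v_i-v_j)^{\mathsf T}$, for $i\ne j$, span the matrices of trace zero. List them, together with their negatives, as $N_s=p_sq_s^{\mathsf T}$, $s=1,\dots,m$, where $p_s$ and $q_s$ are real column vectors. Thus
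\begin{equation}\label{Ns}
\tr N_s=0,\qquad\sum_{s=1}^mN_s=0 .
\end{equation}
We write $1_r$ for the identity matrix.

Let $H$ be the Hilbert space direct sum of the spaces $W_k=\CC^r$ and $D_k=\CC^m$, for $k\ge1$. Their standard bases $(w_{k,j})_{j\le r}$ and $(d_{k,s})_{s\le m}$ together form an orthonormal basis of $H$, which we also enumerate as $(\delta_i)_{i\in\NN}$. Let $H_0$ be its linear span.

For each $k$, let $k'$ be the odd member and $k''$ the even member of $\{k,k+1\}$. Define the following operators, each equal to zero on all the other summands:
\begin{align*}
X_k&:W_{k'}\to D_k,& v&\mapsto(q_s^{\mathsf T}v)_{s\le m},\\
Y_k&:D_k\to W_{k''},& d_{k,s}&\mapsto p_s,\\
C^{[k]}&:W_{k'}\to W_{k''},& v&\mapsto Cv\qquad(C\in M_r(\CC)).
\end{align*}
Put
\[
L=\sum_{k\ge1}L_k,\qquad L_k=kX_k+kY_k+(-1)^{k+1}k(k+1)\,1_r^{[k]} .
\]
The matrix $L$ has finitely many non-zero entries in each row and in each column. Such matrices form an algebra, which acts on $H_0$ and on the space of all coordinate sequences.

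Let $\Delta$ be a diagonal matrix, and write $\Delta(b)$ for its entry at a basis vector $b$. The matrix $L$ annihilates $W_k$ for even $k$, and its range has no component in $W_k$ for odd $k$. Hence
\begin{equation}\label{LDL}
L\Delta L=\sum_kk^2\,Y_k\Delta X_k=\sum_kk^2\Bigl(\sum_s\Delta(d_{k,s})N_s\Bigr)^{[k]} .
\end{equation}
In particular $L^2=0$ by \eqref{Ns}, so $1+L$ has inverse $1-L$. Define
\[
e_i=(1+L)\delta_i,\qquad e_i^*(x)=\bigl((1-L)x\bigr)_i\qquad(x\in H).
\]
Then $e_i^*(e_j)$ is $1$ for $i=j$ and $0$ otherwise. The vectors $e_i$ span $H_0$, and the functionals $e_i^*$ are bounded and separate the points of $H$. For a finitely supported diagonal matrix $\Delta$, put
\begin{equation}\label{U}
U_\Delta=\sum_i\Delta(\delta_i)\,e_i^*(\cdot)\,e_i=(1+L)\Delta(1-L)=\Delta+[L,\Delta]-L\Delta L,
\end{equation}
where $[L,\Delta]=L\Delta-\Delta L$.

\begin{lemma}\label{n-good}
For $x_1,\dots,x_n\in H$ and $\eps>0$, there is a finitely supported $\Delta$ such that $\|x_j-U_\Delta x_j\|<\eps$ for $j=1,\dots,n$.
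\end{lemma}

\begin{proof}
Let $k$ be odd. As $r>n$, there is an orthogonal projection $P_k\in M_r(\CC)$ of rank one which annihilates the $W_k$-components of $x_1,\dots,x_n$. The matrix $1_r-rP_k$ has trace zero and norm at most $r$. So
\[
1_r-rP_k=\sum_s\gamma_{k,s}N_s
\]
with coefficients bounded by a constant depending only on $r$.

Let $Q_k$ be the orthogonal projection onto the sum of $W_1,\dots,W_k$ and $D_1,\dots,D_{k-1}$. Let $\Delta_k$ be the diagonal matrix which has entry $\frac{k+1}k\gamma_{k,s}$ at $d_{k,s}$ and agrees with $Q_k$ elsewhere. For $l\ne k$, the matrix $\Delta_k$ is scalar on $W_l\oplus D_l\oplus W_{l+1}$. It therefore commutes with $L_l$, and the term with index $l$ in \eqref{LDL} vanishes. For the remaining index,
\[
[1_r^{[k]},\Delta_k]=1_r^{[k]},\qquad L\Delta_kL=k(k+1)(1_r-rP_k)^{[k]} .
\]
Hence \eqref{U} gives
\[
U_{\Delta_k}=Q_k+T_k+rk(k+1)P_k^{[k]},\quad\text{where }\ T_k=(\Delta_k-Q_k)+k[X_k+Y_k,\Delta_k].
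\]
By the choice of $P_k$, we have $U_{\Delta_k}x_j=Q_kx_j+T_kx_j$.

Let $G_k$ be the orthogonal projection onto $W_k\oplus D_k\oplus W_{k+1}$. Then $T_k=G_kT_kG_k$ and $\|T_k\|\le ck$, where $c$ depends only on $r$. For odd $k$ the projections $G_k$ are mutually orthogonal. Thus, for any finite set $F$ of odd positive integers and any $x\in H$,
\[
\Bigl\|\sum_{k\in F}k^{-1}T_kx\Bigr\|^2\le c^2\sum_{k\in F}\|G_kx\|^2\le c^2\|x\|^2 .
\]
For non-empty $F$, put $\Lambda=\sum_{k\in F}k^{-1}$ and $\Delta=\Lambda^{-1}\sum_{k\in F}k^{-1}\Delta_k$. Then
\[
\|x_j-U_\Delta x_j\|\le\max_{k\in F}\|x_j-Q_kx_j\|+\frac{c\|x_j\|}\Lambda .
\]
We can choose $F$ with both $\min F$ and $\Lambda$ as large as we please, and the lemma follows.
\end{proof}

\begin{lemma}\label{r-bad}
Let $x_j=\sum_{k\ {\rm odd}}k^{-1}w_{k,j}$ for $j=1,\dots,r$. For every finitely supported $\Delta$,
\[
\max_{j\le r}\|x_j-U_\Delta x_j\|\ge\tfrac12 .
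\]
\end{lemma}

\begin{proof}
Put $y_j=\sum_{k\ {\rm even}}k^{-1}w_{k,j}$. We consider the three terms in \eqref{U}. First, $\langle\Delta x_j,y_j\rangle=0$. Next, the operators $X_k$ and $Y_k$ contribute nothing to $\langle[L,\Delta]x_j,y_j\rangle$. Since $k'k''=k(k+1)$,
\begin{align*}
\langle[L,\Delta]x_j,y_j\rangle
&=\sum_k(-1)^{k+1}\bigl(\Delta(w_{k',j})-\Delta(w_{k'',j})\bigr)\\
&=\sum_k\bigl(\Delta(w_{k,j})-\Delta(w_{k+1,j})\bigr)=\Delta(w_{1,j}).
\end{align*}
Finally, by \eqref{LDL} and \eqref{Ns},
\[
\sum_{j=1}^r\langle L\Delta Lx_j,y_j\rangle=\sum_k\frac k{k+1}\sum_s\Delta(d_{k,s})\tr N_s=0 .
\]
Thus $\sum_j\langle U_\Delta x_j,y_j\rangle=\sum_j\Delta(w_{1,j})$. The range of $L$ has no component in $W_1$, so $\langle U_\Delta x_j,w_{1,j}\rangle=\Delta(w_{1,j})$ as well. Consequently
\[
\sum_{j=1}^r\langle x_j-U_\Delta x_j,\ w_{1,j}-y_j\rangle=\sum_{j=1}^r\langle x_j,\ w_{1,j}-y_j\rangle=r .
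\]
As $\|w_{1,j}-y_j\|\le2$, the result follows.
\end{proof}

\begin{theorem}\label{counter}
For every $n\ge1$ there is a commutative semisimple Banach algebra $\A_n$ such that
\begin{enumerate}
\item[{\rm (i)}] $\A_n$ is a separable Hilbert space, and is an algebra of sequences under pointwise multiplication in which the finitely supported sequences are dense;
\item[{\rm (ii)}] $\A_n$ has approximate units for $n$-tuples;
\item[{\rm (iii)}] $\A_n$ does not have approximate units for $(n+1)$-tuples.
\end{enumerate}
In particular, $\A_n$ has approximate units and has no approximate identity.
\end{theorem}

\begin{proof}
Choose $\eps_i>0$ with $\sum_i\eps_i\|e_i^*\|^2\|e_i\|\le1$. For $x,y\in H$ define
\[
xy=\sum_i\eps_i\,e_i^*(x)\,e_i^*(y)\,e_i,\qquad\widehat x(i)=\eps_ie_i^*(x).
\]
Then $\|xy\|\le\|x\|\|y\|$ and $\widehat{xy}=\widehat x\,\widehat y$, and the map $x\mapsto\widehat x$ is injective. So $H$ becomes a commutative semisimple Banach algebra $\A_n$ of sequences. The finitely supported sequences correspond to the dense subspace $H_0$, which proves (i).

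Multiplication by $u\in H_0$ is the operator $U_\Delta$ with $\Delta(\delta_i)=\widehat u(i)$, and every finitely supported $\Delta$ arises in this way. Lemma \ref{n-good} therefore gives (ii). For the $n+1$ vectors of Lemma \ref{r-bad} we have $\max_j\|x_j-ux_j\|\ge\frac12$ for all $u\in H_0$, and hence by continuity for all $u\in\A_n$. This proves (iii).
\end{proof}

\begin{remark}
The regular representation of $\A_n$ on its unitization, normed as the Hilbert space $H\oplus\CC$, is bounded and bounded below. So $\A_n$ is isomorphic to a closed commutative algebra of Hilbert space operators. Thus even the implication (i) $\Rightarrow$ (ii) of Theorem \ref{main} fails for commutative closed subalgebras of noncommutative $C^*$-algebras.
\end{remark}

\end{document}
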